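\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\def\eps{{\varepsilon}}
\def\reals{{\mathbb R}}

\begin{document}

\title{Fast Decision Procedures for SUBSET-SUM Need Nearly Quadratic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
SUBSET-SUM has linear decision trees of polynomial depth, and $k$-SUM has such trees of nearly linear depth.
We show that this speed is lost when memory is limited.
Every randomized branching program that solves SUBSET-SUM on $n$ items in space $S\ge n$, by sign tests of arbitrary
polynomials of degree up to $2^{n/1000}$, needs time $2^{\Omega(n^2/(S\log^2 n))}$.
Up to polylogarithmic factors, both the memory of the known trees and the exponent of exhaustive search in linear space
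are therefore optimal. For $k$-SUM with arbitrary linear tests we prove a time bound of $(n/S)^{\Omega(\log k)}$.
All the bounds are unconditional.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Problem definition and the model.}

We consider the following two problems.

\begin{definition}[SUBSET-SUM]
Given real items $x_1,\ldots,x_n$ and a real target $y$, determine whether $\sum_{i\in I}x_i=y$ for some $I\subseteq\{1,\ldots,n\}$.
\end{definition}

\begin{definition}[$k$-SUM]
Given reals $x_1,\ldots,x_n$, determine whether $\sum_{i\in I}x_i=0$ for some $I$ of size $k$.
\end{definition}

Both are instances of \emph{point location}: a finite set $H$ of hyperplanes is fixed in advance,
and one asks whether the input point lies on one of them.

Our model is the decision tree model with a charge for memory.
A \emph{branching program of degree $\Delta$} is a finite directed acyclic graph with one source.
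Each inner node carries a \emph{test}, which is a polynomial of degree at most $\Delta$ in the input,
with any real coefficients and any number of terms. The node has one outgoing edge for each of the three signs of the test.
Each sink carries the answer YES or NO.
The \emph{time} $T$ is the largest number of tests on a path, and the program has \emph{space} $S$ if it has at most $2^S$ nodes.
For $\Delta=1$ these are the \emph{linear} branching programs of Yao~\cite{Yao82}.
A \emph{randomized} program may also have nodes that toss coins, and may err with probability at most $1/3$ on each input.
Logarithms are to base $2$.

A decision tree of depth $T$ is a program of space $O(T)$.
More generally, an algorithm that keeps $S$ bits between consecutive tests yields a program of space $S+O(\log T)$,
however much it computes between the tests.
This includes a real-RAM algorithm if the $S$ bits determine its control state and the polynomials held in its real registers;
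compare the notion of weak space in~\cite{Nau06}.
Rounding and direct access to the bits of the input are not part of the model.

\paragraph{Previous work.}

SUBSET-SUM requires depth $\Omega(n^2)$ in linear decision trees~\cite{DL78}, and in algebraic trees of bounded degree,
deterministic~\cite{BenOr83} or randomized~\cite{GKMS97}.
Meyer auf der Heide~\cite{Meyer84} discovered that no superpolynomial bound holds, because linear decision trees of polynomial depth exist.
Meiser~\cite{Meiser93} extended this to point location in general.
For $k$-SUM with fixed $k$, the depth was lowered to $O(n^3\log^3 n)$ by Cardinal, Iacono and Ooms~\cite{CIO16},
and to $O(n^2\log^2 n)$ by Ezra and Sharir~\cite{ES16}.
Kane, Lovett and Moran~\cite{KLM19} then obtained $O(n\log^2 n)$ for $k$-SUM and $O(n^2\log n)$ for SUBSET-SUM;
see~\cite{HKLM20} for arbitrary arrangements.

These trees leave open whether the apparent hardness of the two problems can be established in any model with general linear tests.
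The strong lower bounds for $k$-SUM, due to Erickson~\cite{Erickson99} and to Ailon and Chazelle~\cite{AC05},
apply only to tests with few variables. Requiring the algorithm to be uniform does not offer an easy way out:
by Fournier and Koiran~\cite{FK00}, a superpolynomial bound for uniform additive machines would imply ${\rm P}\ne{\rm NP}$.
We restrict the memory instead.

The classical time--space tradeoffs for branching programs are polynomial.
Sorting requires $TS=\Omega(n^2)$ with comparisons~\cite{BFKLT81} and with linear tests~\cite{Yao82},
and nearly as much with unrestricted access to the input numbers~\cite{BC82}.
Element distinctness has a nearly quadratic tradeoff for comparisons~\cite{Yao94}.
Time--space tradeoffs for $k$-SUM were studied, from the algorithmic side, in~\cite{LVWW16}.
Mulmuley~\cite{Mul99} proved lower bounds on parallel time in another model without bit operations.
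We know of no earlier superpolynomial time bound for SUBSET-SUM in a model that allows arbitrary linear tests.

Much stronger effects of memory are known when the algorithm learns about a hidden object from samples or from an oracle.
Raz~\cite{Raz19} showed this for learning parities.
Closest to our work are the bounds for convex optimization and feasibility.
Marsden et al.~\cite{MSSV22} showed that it is expensive to find many vectors orthogonal to a random matrix that cannot be stored.
Blanchard~\cite{Bl24} nested this argument over many layers of random subspaces,
and Yu and Blanchard~\cite{YB26} recently obtained exponential tradeoffs for feasibility at high accuracy.
In those works the answers are vectors supplied by a first-order or separation oracle.

\paragraph{Our result.}

\begin{theorem}
\label{thm:main}
There is a constant $c>0$ such that, for all sufficiently large $n$ and all $S\ge n$,
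every randomized branching program of degree at most $2^{n/1000}$ and space $S$ for SUBSET-SUM with $n$ items has time $T$ with
\[
\log T\ \ge\ \frac{c\,n^2}{S\log^2 n}-1 .
\]
This holds even if the program has to be correct only on nonnegative integers.
\end{theorem}

In particular, space $n^{2-\eps}$ forces time $2^{\Omega(n^{\eps}/\log^2 n)}$.
The theorem is close to optimal in three respects.
Polynomial time requires space $\Omega(n^2/\log^3 n)$, and the tree of~\cite{KLM19} uses space $O(n^2\log n)$.
Space $O(n)$ requires time $2^{\Omega(n/\log^2 n)}$, and exhaustive search takes time $2^n$ in that space.
Finally, a single test of degree $2^n$, the product of all the forms $\sum_{i\in I}x_i-y$, solves the problem.

For $k$-SUM the critical amount of memory is linear.
Time and space $O(n\log^2 n)$ suffice for every fixed $k$~\cite{KLM19}.
In space $n^{1-\eps}$, on the other hand, the exponent of the time must grow with $k$.

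\begin{theorem}
\label{thm:ksum}
For fixed $k\ge2$, every randomized linear branching program of space $S\ge\log n$ for $k$-SUM on $n$ numbers has time
$\Omega\bigl((n/S)^{(\lfloor\log k\rfloor+1)/2}\bigr)$.
\end{theorem}

Appendix~\ref{app:location} applies the method to point location among $N$ hyperplanes in $\reals^d$.
It shows that search structures in our model with polynomial query time need size $N^{\Omega(d/\log^2 d)}$,
when $(2d+1)^d\le N\le 2^{d^{O(1)}}$.

The proof of Theorem~\ref{thm:main} uses inputs composed of many independent random scales.
A test can see a fine scale only by cancelling all the coarser ones.
Three ideas are borrowed: the union bound over starting nodes~\cite{BFKLT81,BC82},
the nested orthogonality constraints~\cite{MSSV22,Bl24},
and the expansion of tests along a flag of infinitesimals~\cite{GKMS97}.
To these we add a polarization step, which turns tests of high degree into linear constraints,
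and a lemma that charges the information held about all the scales to one budget of $S$ bits.
The final counting argument is in the spirit of pebbling lower bounds~\cite{LT82}.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Inputs with many scales.}

Let $v_0,\ldots,v_{D+1}\in\reals^d$, let $z_0,\ldots,z_{D+1}$ be indeterminates, and put
\[
X=\sum_{j=0}^{D+1}z_jv_j, \qquad X_K=\sum_{j\in K}z_jv_j\quad\text{for } K\subseteq\{0,\ldots,D+1\}.
\]
The indices $j$ are called \emph{levels}, and a larger index is \emph{deeper}.
Order the monomials lexicographically, with $z_0\succ z_1\succ\cdots\succ z_{D+1}$.
The sign of a nonzero polynomial in the $z_j$ is defined as the sign of the coefficient of its leading (largest) monomial.
With this convention a deterministic program can be run on $X$ or on $X_K$, starting from any node.

These runs also occur on actual inputs. Substitute $z_j=B^{(\Delta+1)^{D+1-j}}$.
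Distinct monomials of degree at most $\Delta$ become distinct powers of $B$, in the same order.
So for any finite collection of polynomials of degree at most $\Delta$,
a sufficiently large integer $B$ reproduces all their signs.

A test $g$ \emph{touches} level $s$ if $g(X)\ne0$ and $z_s$ divides the leading monomial of $g(X)$.
Touching on the input $X_K$ is defined in the same way.
A segment of a run touches the levels that its tests touch.

\begin{observation}
\label{obs:delete}
Suppose that an initial segment of the run on $X$ from a node $u$ touches only levels in $K$.
Then the run on $X_K$ from $u$ begins with the same segment, and its tests have the same leading terms.
\end{observation}

\begin{proof}
The polynomial $g(X_K)$ is obtained from $g(X)$ by deleting the monomials that involve a level outside $K$.
For a test in the segment, either $g(X)=0$ or the leading term survives this deletion.
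\end{proof}

Write $g[y_1,\ldots,y_r]=(\partial_{y_1}\cdots\partial_{y_r}g)(0)$ for the iterated directional derivative of $g$ at the origin.
It is symmetric and multilinear in $y_1,\ldots,y_r$.
An exponent vector $\alpha$ inside the brackets stands for the list in which $v_j$ appears $\alpha_j$ times.
By Taylor's formula, the coefficient of $z^\alpha$ in $g(X)$ is $g[\alpha]/\alpha!$.
Let $\delta_j$ denote the exponent vector of $z_j$.

Suppose that $g$ touches $s$ and has leading monomial $z^\alpha$. Its \emph{witness} for $s$ is the linear form
\[
h(y)=g[y,\ \alpha-\delta_s].
\]
This form is determined by $g$, $\alpha$, $s$, and the vectors of the levels that $g$ touches.

\begin{observation}
\label{obs:witness}
A witness $h$ for level $s$ satisfies $h(v_s)\ne0$, and $h(v_j)=0$ for all $j<s$.
Consequently, witnesses for distinct levels are linearly independent.
\end{observation}

\begin{proof}
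We have $h(v_j)=g[\alpha-\delta_s+\delta_j]$.
For $j=s$ this is a nonzero multiple of the leading coefficient.
For $j<s$ it is a multiple of the coefficient of a monomial larger than $z^\alpha$, which is zero.
Witnesses for distinct levels, evaluated at the vectors of those levels, thus form a nonsingular triangular matrix.
\end{proof}

\paragraph{Random grid points.}

Put $[M]=\{1,\ldots,M\}$.

\begin{observation}
\label{obs:grid}
Let $v$ be uniformly distributed in $[M]^d$.
\begin{description}
\item[(a)] Any $r$ linearly independent linear forms all vanish at $v$ with probability at most $M^{-r}$.
\item[(b)] For any $r$ polynomials of degree at most $\Delta$, the probability that they all vanish at $v$
and have linearly independent gradients there is at most $(d\Delta/M)^r$.
\end{description}
\end{observation}

\begin{proof}
In (a), some $r$ coordinates of a common zero are determined by the others.
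In (b), choose $r$ coordinates on which the Jacobian is invertible, in at most $d^r$ ways, and fix the other $d-r$ coordinates.
By B\'ezout's theorem the remaining square system has at most $\Delta^r$ nonsingular solutions.
\end{proof}

\paragraph{Splitting a run.}

An \emph{interval} is a sequence of consecutive tests in a run, and $|I|$ is the number of tests in the interval $I$.

\begin{observation}
\label{obs:split}
Suppose that each test in an interval $I$ marks at most $t$ objects, and that at least $q$ distinct objects are marked in $I$.
Then $I$ contains $\lfloor q/(2t)\rfloor$ disjoint consecutive intervals, each marking at least $t$ distinct objects.
\end{observation}

\begin{proof}
Scan $I$, and close the current piece as soon as it has marked $t$ distinct objects.
A closed piece marks fewer than $2t$ objects, and so does the remainder.
If $p$ pieces are closed, then $q<2t(p+1)$.
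\end{proof}

\section{The Lower Bound}
\label{sec:lower}

\subsection{Proof outline}

We prove a bound for every arrangement that is rich enough to contain a random subspace.

\begin{theorem}
\label{thm:general}
Let $24\le D<d\le M$ be integers, and let $H$ be a finite set of hyperplanes through the origin of $\reals^d$.
Choose $v_0\in[M^D]^d$ and $v_1,\ldots,v_D\in[M]^d$ uniformly and independently.
Suppose that, with probability at least $9/10$, some hyperplane of $H$ contains all of $v_0,\ldots,v_D$.
Consider a randomized program of degree $\Delta\le M^{D/8}$ and space $S\ge D\log M$
that decides, for points with positive integer coordinates, whether the point lies on a hyperplane of $H$.
Then its time satisfies
\[
\log T\ \ge\ 2^{-13}\,\frac{D^2\log M}{S\log D}-1 .
\]
\end{theorem}

We use the parameters
\[
t=\Bigl\lceil\frac{48S}{D\log M}\Bigr\rceil,\qquad R=\lceil\log D\rceil+1,\qquad m=16Rt,\qquad L=\lfloor D/m\rfloor .
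\]
Since $t\le49S/(D\log M)$ and $R\le2\log D$, it suffices to prove $T\ge2^{L/4}$.
For $L=0$ this only says that some test is needed, so assume $L\ge1$. Then $mL\ge D/2$.

For $1\le i\le L$, \emph{block} $i$ consists of the $m$ levels $(i-1)m+1,\ldots,im$.
We say that block $i$ is \emph{loaded} at a node $u$ if some initial segment of the run on $X$ from $u$
touches at least $t$ levels of blocks $i+1,\ldots,L$, but at most $m/2$ levels of block $i$.
Informally, the program can then cancel half of block $i$ in $t$ independent ways without looking at it,
so it must be storing information about that block.

We will find a deterministic program and a choice of the vectors with three properties.
\begin{description}
\item[(i)] The run on $X$ from the source touches more than $m/2$ levels of block $L$.
\item[(ii)] No test touches more than $t$ of the levels $1,\ldots,D+1$.
\item[(iii)] At every node, at most $L/4$ blocks are loaded.
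\end{description}
A purely combinatorial argument then shows that the run in (i) has length at least $2^{L/4}$.

\paragraph{Reaching the last block.}

Fix a positive integer vector $v_{D+1}$ that lies on no hyperplane of $H$.
Let $X$ be as in Section~\ref{sec:prelim}, and let $X'=X-z_{D+1}v_{D+1}$.
There are finitely many tests, hyperplanes and choices of the vectors.
Hence one integer $B$ turns all the $X$ and $X'$ into positive integer inputs,
on which all the tests and all the forms defining $H$ have the prescribed signs.
The input $X$ is always a NO instance, because of $v_{D+1}$.
The input $X'$ is a YES instance with probability at least $9/10$.

Present $X$ or $X'$, each with probability $1/2$.
No run visits a node twice, so all the coins can be tossed in advance.
By averaging, some outcome gives a deterministic program that errs with probability at most $1/3$ on this distribution.
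Fix this program. From now on, probabilities refer only to $v_0,\ldots,v_D$.

\begin{lemma}
\label{lem:reach}
Property (i) holds with probability at least $1/5$.
\end{lemma}

\begin{proof}
If the run on $X$ does not touch level $D+1$, then $X$ and $X'$ receive the same answer, by Observation~\ref{obs:delete}.
If $X'$ is also a YES instance, one of the two answers is wrong. This joint event therefore has probability at most $2/3$.
So level $D+1$ is touched with probability at least $1/3-1/10=7/30$.

Fix a set $J$ of $m/2$ levels of block $L$, and let $K$ be the set of all other levels.
Suppose that the run on $X$ touches $D+1$ and no level of $J$.
Then it coincides with the run on $X_K$, with the same leading terms.
The first test that touches $D+1$ gives a nonzero witness, which is determined by the vectors $v_j$, $j\in K$.
By Observation~\ref{obs:witness}, it vanishes at $v_j$ for every $j\in J$.
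Conditioned on the vectors of $K$, this has probability at most $M^{-m/2}$.
Summing over $J$ gives at most $2^mM^{-m/2}<1/30$, since $M\ge25$ and $m\ge32$.
\end{proof}

\paragraph{A single test touches few levels.}

This is the only step that needs the bound on the degree, and it is the reason for the large entries of $v_0$.

\begin{lemma}
\label{lem:single}
Property (ii) fails with probability at most $2^{-S}$.
\end{lemma}

\begin{proof}
Fix a test $g$ and the vectors $v_1,\ldots,v_{D+1}$.
Fix also an exponent vector $\alpha$ of total degree at most $\Delta$
for which the set $A=\{s\ge1:\alpha_s>0\}$ has size $r\ge1$.
We bound the probability, over $v_0$, that $z^\alpha$ is the leading monomial of $g(X)$.

Let $\beta=\alpha-\alpha_0\delta_0$. For $s\in A$ define
\[
p_s(y)=g[\underbrace{y,\ldots,y}_{\alpha_0+1},\ \beta-\delta_s].
\]
This is a polynomial of degree at most $\alpha_0+1\le\Delta$, and it does not depend on $v_0$.
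Suppose that $z^\alpha$ is the leading monomial. Then $p_s(v_0)=g[\alpha-\delta_s+\delta_0]=0$.
Moreover, the differential of $p_s$ at $v_0$ is $\alpha_0+1$ times the witness of $g$ for $s$.
By Observation~\ref{obs:witness}, these $r$ differentials are linearly independent.
By Observation~\ref{obs:grid}(b), the probability is thus at most $(d\Delta/M^D)^r$.

For a given $r$ there are at most $\Delta(d\Delta)^r\le(d\Delta^2)^r$ choices of $\alpha$.
Also $d^2\le M^{D/8}$ and $\Delta^3\le M^{3D/8}$.
Hence $g$ touches more than $t$ of the levels $1,\ldots,D+1$ with probability at most
\[
\sum_{r>t}\bigl(d^2\Delta^3/M^D\bigr)^r\ \le\ \sum_{r>t}M^{-Dr/2}\ \le\ M^{-Dt/2}\ \le\ 2^{-24S}.
\]
There are at most $2^S$ tests.
\end{proof}

\paragraph{Few blocks are loaded.}

Each loaded block is an unlikely event. The point of the next lemma is that these probabilities multiply,
while the union bound over the nodes is paid only once.

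\begin{lemma}
\label{lem:loaded}
Property (iii) fails with probability at most $2^{-S}$.
\end{lemma}

\begin{proof}
Fix a node $u$ and blocks $i_1<\cdots<i_b$, with $b>L/4$.
For each $r$ fix a set $J_r$ of $m/2$ levels of block $i_r$.
Let $\sigma_r$ be the shortest initial segment of the run on $X$ from $u$ that touches at least $t$ levels of blocks $i_r+1,\ldots,L$.
Let $E$ be the event that, for every $r$, the segment $\sigma_r$ exists and touches no level of $J_r$.
If (iii) fails, then $E$ occurs for some choice of $u$ and of the sets $J_r$.

Let $K_r$ consist of all the levels outside $J_r\cup\cdots\cup J_b$, so that $K_{r+1}=K_r\cup J_r$.
Run the program from $u$ on $X_{K_r}$, until it has touched at least $t$ levels of blocks $i_r+1,\ldots,L$.
If this happens, choose the $t$ smallest of these levels, and for each take the witness of the first test that touches it.
These $t$ forms are linearly independent, and they depend only on the vectors $v_j$ with $j\in K_r$.
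Let $E_r$ be the event that the forms exist and that they all vanish at $v_j$ for every $j\in J_r$.

We claim that $E$ implies every $E_r$.
For $r\le r'$, the segment $\sigma_r$ is a prefix of $\sigma_{r'}$, since a block deeper than $i_{r'}$ is also deeper than $i_r$.
Therefore $\sigma_r$ touches only levels in $K_r$.
By Observation~\ref{obs:delete}, the $t$ forms exist and are also witnesses in the run on $X$.
Their levels are deeper than those of $J_r$, so Observation~\ref{obs:witness} gives $E_r$.

Now expose the vectors of $K_1$, then those of $J_1$, then those of $J_2$, and so on.
Just before $J_r$ is exposed, the events $E_1,\ldots,E_{r-1}$ and the forms of $E_r$ are already determined.
By Observation~\ref{obs:grid}(a), the conditional probability of $E_r$ is at most $M^{-tm/2}$. Hence
\[
\Pr[E]\ \le\ M^{-tmb/2}\ \le\ M^{-tmL/8}\ \le\ M^{-tD/16}\ \le\ 2^{-3S}.
\]
There are at most $2^S$ choices of $u$.
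The blocks and the sets $J_r$ are determined by $J_1\cup\cdots\cup J_b$, for which there are at most $2^D\le2^S$ choices.
\end{proof}

\paragraph{The length of the run.}

Since $S\ge24$, the three lemmas provide vectors for which (i), (ii) and (iii) all hold.
Fix these vectors, and consider the run on $X$ from the source.
A block is loaded at a step of this run if it is loaded at the node visited in that step.

An interval \emph{covers} a block if it touches more than $m/4$ of its levels.
For $0\le i<L$, an \emph{$i$-epoch} is an interval that touches at least $t$ levels of blocks $i+1,\ldots,L$.
We need two facts.
\begin{description}
\item[(A)] An interval that covers block $i+1$ contains $2R$ consecutive $i$-epochs.
This follows from (ii) and Observation~\ref{obs:split}, because $m/4=4Rt$.
\item[(B)] Let an interval $I$ be immediately followed by an $i$-epoch $I'$, and suppose that neither covers block $j$, where $j\le i$.
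Then block $j$ is loaded at every step of $I$.
Indeed, from that step to the end of $I'$, the run touches at most $m/2$ levels of block $j$, and at least $t$ levels of deeper blocks.
\end{description}

\begin{lemma}
\label{lem:length}
Let $0\le i<L$ and $b\ge0$. Let $U$ be an interval made of $R$ consecutive $i$-epochs.
If at most $b$ of the blocks $1,\ldots,i$ are loaded at each step of $U$, then $|U|\ge2^{i/2-b}$.
\end{lemma}

\begin{proof}
We use induction on $i$. Let the epochs be $I_1,\ldots,I_R$, in order.
Let $\gamma_r\in\{0,\ldots,i\}$ be the largest number such that $I_r$ covers none of the blocks $i-\gamma_r+1,\ldots,i$.
There is an index $r<R$ with
\[
\gamma_r+1\le2(\gamma_{r+1}+1),
\]
for otherwise $\gamma_1+1>2^{R-1}\ge L$, which is impossible.
Put $f=\min\{\gamma_r,\gamma_{r+1}\}$, so that $f\ge(\gamma_r-1)/2$.
By (B), the $f$ blocks $i-f+1,\ldots,i$ are loaded at every step of $I_r$.
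Hence $f\le b$, and at most $b-f$ of the blocks $1,\ldots,i-f$ are loaded at each step of $I_r$.

If $\gamma_r=i$, which includes the case $i=0$, then $i/2-b\le i/2-f\le1/2$. The claim follows from $|U|\ge R\ge2$.

Otherwise $I_r$ covers block $i-\gamma_r$. Put $i'=i-\gamma_r-1$, and note that $0\le i'<i-f$.
By (A), $I_r$ contains two disjoint intervals, each made of $R$ consecutive $i'$-epochs.
The induction hypothesis applies to both, with $b-f$ in place of $b$. It gives
\[
|U|\ \ge\ 2\cdot2^{i'/2-b+f}\ =\ 2^{\,i/2-b}\cdot2^{\,f-(\gamma_r-1)/2}\ \ge\ 2^{\,i/2-b}. \qedhere
\]
\end{proof}

By (i), the whole run covers block $L$. By (A), it contains two disjoint intervals, each made of $R$ consecutive $(L-1)$-epochs.
Lemma~\ref{lem:length} and (iii) yield
\[
T\ \ge\ 2\cdot2^{(L-1)/2-L/4}\ \ge\ 2^{L/4},
\]
and Theorem~\ref{thm:general} is proved. \hfill$\Box$

\paragraph{The SUBSET-SUM problem.}

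Put $d=\lfloor n/2\rfloor+1$, and let $H$ consist of the hyperplanes
\[
x_1=\sum_{i=2}^d a_ix_i,\qquad a_2,\ldots,a_d\in\{-1,0,1\}.
\]
Given $x\in\reals^d$, take two items equal to $x_i$ for each $i\ge2$, and one item equal to $0$ if $n$ is odd.
Take the target $x_1+x_2+\cdots+x_d$.
Choosing $a_i+1$ copies of $x_i$ for each $i\ge 2$ reaches the target exactly when $x_1=\sum_{i\ge2}a_ix_i$.
This linear substitution converts a program for SUBSET-SUM into a program for $H$, without increasing its degree, space or time.

Set $M=d$ and $D=\lfloor d/(50\log d)\rfloor$. For large $n$ we have $D\ge24$ and $d/60\le D\log M\le n$.
In particular $M^{D/8}\ge2^{n/1000}$.
It remains to verify the hypothesis on $H$, by a pigeonhole and symmetry argument similar to the one in~\cite{KLM19}.

Let $c_1,\ldots,c_d\in{\mathbb Z}^{D+1}$ be the columns of the matrix with rows $v_0,\ldots,v_D$.
They are independent and identically distributed.
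Their subset sums take at most $(d^{D+1}+1)(d^2+1)^D\le d^{5D}$ values.
Let $A\subseteq[d]$ be an inclusion-maximal set such that all the subset sums of the columns indexed by $A$ are distinct.
Then $|A|\le5D\log d\le d/10$.
For $i\notin A$, two subsets of $A\cup\{i\}$ have equal sums, and exactly one of them contains $i$.
So $c_i$ is a combination of the other columns with coefficients in $\{-1,0,1\}$.
This holds for at least $9d/10$ indices $i$, so by symmetry it holds for $i=1$ with probability at least $9/10$.
In that case one hyperplane of $H$ contains $v_0,\ldots,v_D$.

Finally, $D^2\log M/\log D=\Omega(n^2/\log^2 n)$, so Theorem~\ref{thm:general} implies Theorem~\ref{thm:main}. \hfill$\Box$

\medskip
\noindent{\bf Remark:}
The length of the hard integers depends on the degree and on the coefficients of the tests.
If the tests are linear, with integer coefficients of polynomial bit length, one may instead substitute $z_j=B^{D+2-j}$
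with $\log B$ polynomial in $n$. The lower bound then holds for inputs of polynomial bit length.

\paragraph{The $k$-SUM problem.}

The $k$-SUM arrangement has too few hyperplanes for Theorem~\ref{thm:general} to be useful.
To prove Theorem~\ref{thm:ksum} we replace the blocks by nested random matchings.
Put $\ell=\lfloor\log k\rfloor$, $\nu=\lfloor(n-k)/4^\ell\rfloor$, $\nu_i=2^{\ell-i}\nu$ and $t=\lceil S\rceil$.
We may assume that $n$ is large and that $t\le\nu/256$, as otherwise the claimed bound is a constant.

\emph{The input.}
Take a complete binary tree of height $\ell$, and give each leaf $\nu_0$ variables of its own. These variables are \emph{active}.
Set $k-2^\ell$ of the other variables to $0$, and the rest to $1$.

Each tree vertex of height $i$ has $\nu_i$ disjoint numbered \emph{clusters}, each a set of $2^i$ active variables.
The clusters of a leaf are its single variables.
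Independently for each vertex of height $i-1<\ell$, assign the \emph{labels} $1,\ldots,\nu_i$ to distinct cluster numbers of that vertex,
uniformly at random. Half of its clusters remain unlabeled.
Cluster number $a$ of an inner vertex is the union of the two clusters of its children that have label $a$.
The clusters of the root are unlabeled.

Let $e(C)$ be the unit vector of the first variable in a cluster $C$. We introduce two kinds of \emph{masks}.
A cluster of height $i\ge1$, with left half $C'$ and right half $C''$, gives the mask $e(C')-e(C'')$, of order $i$.
An unlabeled cluster $C$ of height $i-1$ gives the mask $e(C)$, of order $i$.
List the masks as $\mu_1,\mu_2,\ldots$ by increasing order, breaking ties by kind, tree vertex and cluster number.
The active variables receive the values $Y=\sum_r\eps^r\mu_r$, for a sufficiently small $\eps>0$.

Each test is an affine function of the active variables.
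If it has a nonzero constant term, or is identically zero, its outcome is fixed, and we say that it uses nothing.
Otherwise it is a nonzero linear form $h$, and its outcome is the sign of $h$ at the first mask where $h$ does not vanish.
We say that $h$ \emph{reaches} height $i$ if it is a linear combination of the sums of the clusters of height $i$.
It then \emph{uses} those clusters of height $i$ whose coefficient is nonzero. A test may use clusters of several heights.

If $h$ reaches height $i-1$, then $h(e(C))$ is the coefficient of $C$, for each cluster $C$ of that height.
It follows by induction that, for $i\le\ell$, the form $h$ reaches height $i$ if and only if it vanishes at all the masks of order at most $i$.
It also follows that no nonzero form vanishes at all the masks.

\emph{The run uses many root clusters.}
A $k$-subset of the variables contains a variable set to $1$, or else it contains an active variable.
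In both cases its sum at $Y$ is nonzero, so $Y$ is a NO instance.
Let $Y_C$ be obtained from $Y$ by omitting the term of the mask $e(C)$ of a root cluster $C$.
Then $C$, together with the $k-2^\ell$ zeros, sums to zero, so $Y_C$ is a YES instance.
If the run on $Y$ does not use $C$, then the run on $Y_C$ is identical to it.

Present $Y$, or $Y_C$ for a uniformly random root cluster $C$, each with probability $1/2$.
As before, fix the coins so that the error is at most $1/3$.
The expected fraction of the root clusters used on $Y$ is then at least $1/3$.
Hence at least $\nu/4$ of them are used with probability at least $1/9$.

\emph{A single test uses few clusters.}
Fix a test and a height $i\ge1$, and condition on the labels at all the heights below $i-1$.
This determines the clusters of height $i-1$.
To use more than $t$ clusters of height $i$, the test must use more than $2t$ clusters of height $i-1$, and all of these must be labeled.
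This has probability at most $4^{-t}$.

\emph{Deep clusters require many shallower ones.}
Put $\rho=\lfloor\sqrt{t\nu}/4\rfloor$, and fix a node $u$ of the program and a height $2\le i\le\ell$.
Consider the event that some initial segment of the run on $Y$ from $u$ uses at least $t$ clusters of height $i$,
but at most $\rho$ clusters of height $i-1$. We show that it has probability at most $4^{-t}$.

Condition on all the labels except those at height $i-1$.
Simulate the run, looking up the label of a cluster of height $i-1$ when it is first used.
These labels suffice for the simulation.
The outcome of a form that does not reach height $i-1$ is determined by the masks of order less than $i$, which are fixed.
For a form that does reach it, the labels of the clusters it uses give its values at the masks of order $i$.
If these values are all zero, the labels also give its coefficient on each cluster number of height $i$,
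and the fixed labels at greater heights then determine the outcome.

Call a look-up a \emph{hit} if it returns a label that was already returned at the sibling vertex.
Every used cluster of height $i$ accounts for a separate hit.
Given the past, each of the first $\rho$ look-ups is a hit with probability at most $\rho/(\nu_{i-1}-\rho)\le\rho/\nu$.
So the probability of $t$ hits among them is at most
\[
\binom{\rho}{t}\Bigl(\frac{\rho}{\nu}\Bigr)^t\ \le\ \Bigl(\frac{e\rho^2}{t\nu}\Bigr)^t\ \le\ 4^{-t}.
\]

\emph{Conclusion.}
Over all nodes and heights, the two kinds of bad events have total probability at most $2\ell\,2^S4^{-t}\le2\ell/n<1/9$.
Fix labels for which none of them occurs and the run uses at least $\nu/4$ root clusters.
By Observation~\ref{obs:split}, the run contains $\lfloor\nu/(8t)\rfloor$ disjoint intervals, each using at least $t$ clusters of height $\ell$.
For $i\ge2$, an interval that uses at least $t$ clusters of height $i$ uses more than $\rho$ clusters of height $i-1$.
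It thus contains $\lfloor\rho/(2t)\rfloor\ge\sqrt{\nu/t}/32$ disjoint intervals, each using at least $t$ clusters of height $i-1$.
Descending to height $1$, we obtain
\[
T\ \ge\ \Bigl\lfloor\frac{\nu}{8t}\Bigr\rfloor\Bigl(\frac{\sqrt{\nu/t}}{32}\Bigr)^{\ell-1}
=\Omega\bigl((n/S)^{(\ell+1)/2}\bigr),
\]
which is Theorem~\ref{thm:ksum}. \hfill$\Box$

\paragraph{Concluding remarks and open problems.}

Theorem~\ref{thm:main} determines, up to polylogarithmic factors, how much memory is needed to solve SUBSET-SUM with polynomially many sign tests.
Several gaps remain. We have not proved time $2^{\Omega(n)}$ in linear space.
We know of no matching upper bound for intermediate space, such as $S=n^{3/2}$.
For $k$-SUM in space $n^{1-\eps}$, we do not know whether the exponent must grow linearly in $k$,
and our proof covers only linear tests.

The hard inputs consist of long numbers, whose low-order digits are expensive to reach by sign tests.
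Our results therefore imply no lower bound for Turing machines or for the word RAM.

\appendix

\section{A Storage Bound for Point Location}
\label{app:location}

The structures of~\cite{Meiser93,ES16,EHKS20} locate a point among $N$ hyperplanes in $\reals^d$ in time $d^{O(1)}\log N$.
In their storage bounds, the exponent of $N$ is at least linear in $d$.
We show that a nearly linear exponent is necessary for branching programs,
even if the query only asks whether the point lies on a hyperplane.
Here the size $2^S$ counts all the states of the search.

\begin{theorem}
\label{thm:location}
There is a constant $c>0$ with the following property.
For $d\ge120$ and $N\ge(2d+1)^d$, there is a set $H$ of at most $N$ hyperplanes in $\reals^d$ such that
every randomized program for $H$, of degree at most $N^{1/100}$ and space $S\ge\log N$, has time $T$ with
\[
\log T\ \ge\ \frac{c\,d\log N}{S\log d}-1 .
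\]
\end{theorem}

\begin{proof}
Let $M$ be the largest integer with $(2M+1)^d\le N$. Then $M\ge d$ and $M^d\le N\le M^{2d}$.
Let $H$ consist of the hyperplanes $a\cdot x=0$, for all nonzero $a\in\{-M,\ldots,M\}^d$.
Put $D=\lfloor d/5\rfloor$, so that $D\ge24$ and $D\ge d/6$.

Fix any $v_0\in[M^D]^d$ and $v_1,\ldots,v_D\in[M]^d$.
As $a$ ranges over $\{0,\ldots,M\}^d$, the tuple $(a\cdot v_0,\ldots,a\cdot v_D)$ takes at most
$(M+1)^{D+2}(M+1)^{3D}<(M+1)^d$ values.
Two choices of $a$ thus give the same tuple, and their difference defines a hyperplane of $H$ that contains $v_0,\ldots,v_D$.
Since $D\log M\le\log N\le S$ and $M^{D/8}\ge N^{1/96}$, Theorem~\ref{thm:general} applies.
It gives the claim, because $D\log M=\Omega(\log N)$.
\end{proof}

In particular, if $N\le2^{d^{O(1)}}$, then query time $d^{O(1)}$ requires size $2^S=N^{\Omega(d/\log^2 d)}$.

\medskip
\noindent{\bf Remark:}
The same size bound holds for exact nearest-neighbor search among at most $N$ sites in $\reals^{d^2}$,
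by programs of degree at most $N^{1/200}$ whose sinks name a nearest site. This follows from a standard lifting.
Map the hyperplane $a\cdot x=0$ to the site $aa^{\top}/|a|^2$, and the point $x$ to the query $-xx^{\top}$.
Their squared distance is $1+|x|^4+2(a\cdot x)^2/|a|^2$.
So $x$ lies on a hyperplane of $H$ if and only if it lies on the hyperplane of a nearest site, which one more test decides.
The substitution at most doubles the degree.

\end{document}
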